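\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Hh}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
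\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Tight and almost tight homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of a totally geodesic subspace of a Hermitian symmetric space is an integer that measures how far its triangles are from having maximal K\"ahler area. It vanishes exactly for tight subspaces. We show that, apart from a factor whose rank is at most the defect, every totally geodesic subspace is a product of complex subspaces and of discs embedded by irreducible symplectic representations, and that its Hermitian hull splits accordingly. The bound is sharp. In defect zero this settles the case of $\fe_{7(-25)}$, left open in the classification of tight homomorphisms by Hamlet and Pozzetti: there are exactly eighteen conjugacy classes of tight subalgebras. We also find, in each rank, the smallest defect of an embedding that is neither holomorphic nor antiholomorphic, and we determine the Hermitian hulls in defect one.
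\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\Yy$ be a Hermitian symmetric space of noncompact type, with rank $r$, Lie algebra $\fh$ and K\"ahler form $\omega$. We scale each irreducible factor so that its minimal holomorphic sectional curvature is $-1$, and we write $\beta_\Yy(y_0,y_1,y_2)$ for the integral of $\omega$ over a triangle with vertices $y_i$ and geodesic sides. By the work of Domic and Toledo \cite{DT} and of Clerc and \O rsted \cite{CO}, the supremum of $|\beta_\Yy|$ is $\pi r$. We define the \emph{defect} of a totally geodesic subspace $\Xx\subset\Yy$ as
$$\delta=r-\frac1\pi\sup_{\Xx^3}|\beta_\Yy|.$$
Here $\Xx$ need not be Hermitian and may have a flat factor. The Lie algebra $\fg\subset\fh$ of the group generated by the transvections along $\Xx$ will be called a \emph{geodesic subalgebra}. It is \emph{holomorphic} if $\Xx$ is a complex submanifold, and its \emph{Hermitian hull} $\Hh(\fg)$ is the smallest holomorphic subalgebra containing it.

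The subspaces of defect zero are the \emph{tight} subspaces of Burger, Iozzi and Wienhard \cite{tight}. A homomorphism between Hermitian Lie algebras is tight if its image is. It is \emph{positive} if it pulls $\omega$ back to a nonnegative combination of the K\"ahler forms of the simple factors. The basic example is the positive irreducible representation $\rho_m:\fsu(1,1)\to\fsp(2m,\R)$, which is tight for all $m$ and holomorphic only for $m=1$. By \cite[Theorem 10]{tight} the hull of any tight disc is a sum of symplectic algebras, into which $\fsu(1,1)$ is mapped irreducibly.

Hamlet classified tight holomorphic maps \cite{Ham1}, building on Satake and Ihara \cite{Satake,Ihara}. Hamlet \cite{Ham2} and Hamlet and Okuda \cite{HO} proved, case by case, that a tight map from an irreducible domain other than the disc is holomorphic or antiholomorphic. Reducible domains were treated by Hamlet and Pozzetti \cite{HP}. They computed the hull of a tight homomorphism and listed the tight embeddings, in both cases provided that $\fh$ has no factor $\fe_{7(-25)}$ \cite[Theorems 1.2 and 1.3]{HP}. To our knowledge this last case has remained open.

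Our main result needs neither the restriction on $\fh$ nor tightness.

\begin{thm}\label{thm:main}
Let $\fg$ be a geodesic subalgebra of a Hermitian Lie algebra $\fh$. Its defect $\delta$ is an integer, and there is a decomposition into ideals
$$\fg=\fg_0\oplus\fsu(1,1)^l\oplus\fg_1\oplus\dots\oplus\fg_k$$
with the following properties.
\begin{enumerate}
\item The real rank of $\fg_0$ is at most $\delta$.
\item The ideals $\fg_1,\dots,\fg_k$ are simple, holomorphic and not isomorphic to $\fsu(1,1)$.
\item There are finite sets $M_1,\dots,M_l$ of positive integers such that
$$\Hh(\fg)=\Hh(\fg_0)\oplus\bigoplus_{j=1}^l\bigoplus_{m\in M_j}\fsp(2m,\R)\oplus\fg_1\oplus\dots\oplus\fg_k,$$
and the $j$-th copy of $\fsu(1,1)$ is embedded by $\bigoplus_{m\in M_j}\rho_m$.
\end{enumerate}
The bound in {\rm(1)} is sharp for every value of $\delta$.
\end{thm}

For $\delta=0$ the ideal $\fg_0$ vanishes, and we obtain \cite[Theorem 1.2]{HP} for all targets.

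\begin{cor}\label{cor:tight}
Let $\rho:\fsu(1,1)^l\oplus\fg_1\oplus\dots\oplus\fg_k\to\fh$ be an injective, positive, tight homomorphism of Hermitian Lie algebras, with $\fg_i$ simple and not isomorphic to $\fsu(1,1)$. The hull of its image is tight and isomorphic to
$$\bigoplus_{j=1}^l\bigoplus_{m\in M_j}\fsp(2m,\R)\oplus\fg_1\oplus\dots\oplus\fg_k.$$
The map $\rho$ is $\bigoplus_{m\in M_j}\rho_m$ on the $j$-th copy of $\fsu(1,1)$, and a holomorphic identification on each $\fg_i$.
\end{cor}

For a single Hermitian factor the bound can be improved, and we find its optimal form. Put $c(n)=\min(2n,2^{n-1})$, so that $c(n)=1,2,4,8,10,12,\dots$

\begin{thm}\label{thm:gap}
The decomposition in Theorem \ref{thm:main} can be chosen so that $\delta\geq c(n)$ whenever $\fg_0$ has a Hermitian simple factor of rank $n$. In particular, let $\Xx$ be an irreducible Hermitian symmetric space of noncompact type and rank $n$, other than the disc. A totally geodesic map $f:\Xx\to\Yy$ with
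$$\|f^*\beta_\Yy\|_\infty>\pi\big(r-c(n)\big)$$
is holomorphic or antiholomorphic. For every $n$ this fails if equality is allowed.
\end{thm}

Corollary \ref{cor:tight} leads to the list that is missing from \cite[Theorem 1.3]{HP}.

\begin{thm}\label{thm:e7}
Up to inner automorphisms, $\fe_{7(-25)}$ has exactly eighteen tight geodesic subalgebras, itself included. Fifteen of them are holomorphic. They are listed, with their centralizers, in Table \ref{tab:e7}.
\end{thm}

Theorem \ref{thm:main} also allows us to carry the classification one step beyond the tight case.

\begin{thm}\label{thm:one}
Let $\fg\subset\fh$ have defect at most one, let $\fl$ be a simple factor of $\Hh(\fg)$, and let $\fg_\fl$ be the projection of $\fg$ to $\fl$. Then $\fg_\fl\subset\fl$ is isomorphic to one of the following inclusions:
\begin{enumerate}
\item[(a)] $\fl\subset\fl$;
\item[(b)] $\fsu(1,1)\subset\fsp(2m,\R)$, by $\rho_m$, with $m\geq2$;
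\item[(c)] $\fso(1,q)\subset\fsu(1,q)$, with $q\geq1$;
\item[(d)] $\fsu(1,q)\subset\fsu\big(q,1+\frac{q(q+1)}2\big)$, by the symmetric square, with $q\geq2$;
\item[(e)] $\fsu(1,2)\subset\fsu(4,6)$, by the symmetric cube.
\end{enumerate}
All of them occur, and at most one factor is of type {\rm(c)}, {\rm(d)} or {\rm(e)}.
\end{thm}

These results apply to representations of lattices. The Zariski closure of a maximal representation is reductive and its symmetric space is tight \cite[Corollary 4]{tight}, \cite{BIW}. For a maximal representation in $E_{7(-25)}$, the Lie algebra of the Zariski closure is therefore the sum of an algebra of Table \ref{tab:e7} and a subalgebra of its centralizer. More generally, let the fundamental group of a closed oriented hyperbolic surface $\Sigma$ act holomorphically on $\Yy$ with Toledo invariant $T$, normalized so that the Milnor--Wood inequality reads $|T|\leq r|\chi(\Sigma)|$. If the action preserves $\Xx$, the usual proof of that inequality, with base point in $\Xx$, gives $\delta\leq r-|T|/|\chi(\Sigma)|$. So our theorems also restrict the invariant subspaces of representations that are not maximal.

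The arguments of \cite{Ham2,HP} rely on decomposing a linear representation of $\fh$. We use instead the halves of the long restricted roots of $\fh$. They exist for every Hermitian Lie algebra, and they behave enough like the weights of a standard representation. As a result, the proofs of Theorems \ref{thm:main} and \ref{thm:gap} use neither the classification of simple Lie algebras nor any earlier classification of tight maps.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects facts on restricted roots, hulls and the K\"ahler form. In Section \ref{sec:weights} we prove a normal form for certain $\fsl_2$-triples and use it to express the defect in terms of weights. Theorems \ref{thm:main} and \ref{thm:gap} are proved in Section \ref{sec:proofs}. Section \ref{sec:lists} contains the examples that show sharpness, and the proofs of Theorems \ref{thm:e7} and \ref{thm:one}.

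\section{Preliminaries}\label{sec:prelim}
\subsection{Restricted roots}
Fix a base point of $\Yy$, with Cartan decomposition $\fh=\fk\oplus\fp$ and Cartan involution $\theta$. Let $K$ be the connected group of inner automorphisms with Lie algebra $\fk$. Let $Z$ be the central element of $\fk$ for which $J=\ad Z|_\fp$ is the complex structure. By a \emph{triple} we mean elements $(H,E,F)$ of $\fh$ with $F=-\theta E$, $H=[E,F]$ and $[H,E]=2E$.

\begin{prop}[\cite{Moore,KW}, see also \cite{Satake}]\label{prop:roots}
Let $\fa\subset\fp$ be maximal abelian. There is a basis $\ep_1,\dots,\ep_r$ of $\fa^*$, with dual basis $H_1,\dots,H_r$, such that the following hold.
\begin{enumerate}
\item Every root has the form $\pm2\ep_j$, $\pm\ep_j\pm\ep_k$ or $\pm\ep_j$. The \emph{long} roots $\pm2\ep_j$ all occur, with multiplicity one. If $\fh$ is simple, all $\pm\ep_j\pm\ep_k$ with $j\neq k$ occur, the Weyl group consists of all signed permutations, and the $\pm\ep_j$ occur exactly when $\fh$ is not of tube type.
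\item There are triples $(H_j,E_j,F_j)$, with $E_j$ in the root space $\fh^{2\ep_j}$, whose spans $\fs_j$ correspond to the factors of a maximal polydisc. These factors have curvature $-1$. Moreover
$$Z=Z_0+\tfrac12\textstyle\sum_j(E_j-F_j),$$
where $Z_0$ centralizes $\fa$ and the root spaces of all $\pm2\ep_j$ and $\pm\ep_j\pm\ep_k$.
\end{enumerate}
\end{prop}

The $\ep_j$ are unique up to order and signs, which we may choose freely. The \emph{support} of a root is the set of indices appearing in it. For $I\subset\{1,\dots,r\}$, let $\ft_I$ be the subalgebra generated by the root spaces of $\pm2\ep_j$ and $\pm\ep_j\pm\ep_k$ with $j,k\in I$. It is $\theta$-stable and perfect, hence semisimple, and $Z$ acts on it as $\frac12\sum_{j\in I}(E_j-F_j)$. We will use three elementary facts.
\begin{enumerate}
\item[(R1)] If $0\neq X\in\fh^\gamma$, then $-[X,\theta X]$ is a positive multiple of the coroot $H_\gamma$.
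\item[(R2)] Nonzero root vectors whose roots have negative inner product do not commute.
\item[(R3)] If the support of $\gamma$ is disjoint from $I$, then $\fh^\gamma$ commutes with $\ft_I$.
\end{enumerate}
The first holds in any real semisimple Lie algebra \cite{Helgason}. The second follows from it, because a highest weight of $\fsl_2$ is never negative. The third holds because the absolute values of the coefficients of a root add up to at most $2$.

Let $B$ be the invariant form that is proportional to the Killing form on each simple factor and has $B(H_j,H_j)=2$. Then $B(E_j,F_j)=1$, and the metric on $\fp$ is $2B$. Define a linear form on $\fh$ by
$$t(X)=-2B(Z,X).$$
Pairing with $Z$ is also the basis of the tightness criterion of \cite{tight}.

\begin{lem}\label{lem:t}
\begin{enumerate}
\item We have $t(E_j)=1$, and $t$ vanishes on $\fh^\gamma$ if the root $\gamma$ is not long.
\item Let $(H,E,F)$ be a nonzero triple, and give its disc the complex structure $\frac12\ad(E-F)$. On this disc $\omega$ is $t(E)$ times the K\"ahler form of curvature $-1$.
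\item If $\fh=\fsu(V)$ and $V=V^+\oplus V^-$ is the splitting given by the base point, then $|t(E)|=|\tr((E-F)|_{V^+})|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) follows from the formula for $Z$. Since $\theta Z=Z$, we have $t(E)=-B(Z,E-F)$. Since $\omega(X,Y)=2B(Z,[X,Y])$, this gives $\omega(H,-E-F)=4t(E)$, while the K\"ahler form of curvature $-1$ takes the value $4$ on this pair. This proves (2). In (3), $B$ is the trace form, and $Z$ differs by a scalar matrix from $\pm i$ times the projection onto $V^+$.
\end{proof}

\subsection{Geodesic subalgebras}\label{sec:geod}
We always take the base point in $\Xx$. If $\fq\subset\fp$ is the tangent space of $\Xx$, then
$$\fg=[\fq,\fq]\oplus\fq=\fz\oplus\bigoplus_s\fg_s,$$
where $\fz\subset\fp$ is the center and the $\fg_s$ are $\theta$-stable noncompact simple ideals. By the Karpelevich--Mostow theorem, every semisimple subalgebra without compact factors is geodesic for some base point.

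A geodesic subalgebra is holomorphic exactly when it is stable under $\ad Z$. It is then semisimple, because $B(Z,[X,JX])>0$ for $0\neq X\in\fp$. The hull $\Hh(\fg)$ is generated by $\fq+J\fq$, and it lies in every $\ad Z$-stable subalgebra that contains $\fg$.

\begin{lem}\label{lem:hull}
If $\fg=\fg'\oplus\fg''$ and $\fg''$ commutes with $\Hh(\fg')$, then $\Hh(\fg)=\Hh(\fg')\oplus\Hh(\fg'')$.
\end{lem}
\begin{proof}
The centralizer of $\Hh(\fg')$ is $\ad Z$-stable, so it contains $\Hh(\fg'')$. The two hulls are thus commuting semisimple algebras, and together they generate $\Hh(\fg)$.
\end{proof}

The form $\omega$ vanishes on commuting pairs of vectors. On an irreducible factor of $\Xx$ it is an invariant $2$-form, so it is zero unless that factor is Hermitian. Hence $\omega|_\Xx=\sum t_s\omega_s$, where the sum runs over the Hermitian factors and $\omega_s$ is the normalized K\"ahler form. We choose the complex structures of these factors so that $t_s\geq0$, and we put $n_s=\rk\fg_s$. Applying \cite{DT,CO} to each factor gives
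\begin{equation}\label{eq:defect}
\delta=r-\sum_sn_st_s.
\end{equation}

\section{Some weight arguments}\label{sec:weights}
We begin with a normal form for triples whose coordinates are odd. For classical algebras it amounts to the signed Young diagram of the nilpotent element $E$ \cite{CM}. Its last assertion is a version of \cite[Theorem 10]{tight}.

\begin{prop}\label{prop:normal}
Let $(H,E,F)$ be a triple in $\ft_I$ with $H=\sum_{j\in I}\mu_jH_j$, where the $\mu_j$ are positive odd integers.
\begin{enumerate}
\item The family $(\mu_j)$ is a union of strings $1,3,\dots,2m_i-1$, and $t(E)=\sum_i\pm m_i$ for suitable signs. In particular $|I|-t(E)$ is a nonnegative even integer.
\item If $t(E)=|I|$, the hull of the span of the triple is $\bigoplus_{m\in M}\fsp(2m,\R)\subset\ft_I$, where $M$ is the set of values of the $m_i$. The inclusion of the span in its hull is $\bigoplus_{m\in M}\rho_m$.
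\end{enumerate}
\end{prop}
\begin{proof}
Let $I_a=\{j\in I\mid\mu_j=2a-1\}$. Since $[H,E]=2E$, we can write $E=X_1+X_2+\cdots$ with
$$X_1\in U_1=\sum_{j,k\in I_1}\fh^{\ep_j+\ep_k},\qquad X_a\in U_a=\sum_{j\in I_a,\,k\in I_{a-1}}\fh^{\ep_j-\ep_k}\quad(a\geq2).$$
Let $K_a\subset K$ be the closed subgroup generated by the exponentials of the elements $Y+\theta Y$, with $Y\in\fh^{\ep_j-\ep_k}$ and $j\neq k$ in $I_a$. It fixes $H$ and $Z$, preserves $\ft_I$ and each $U_b$, and acts trivially on $U_b$ for $b<a$. We may therefore conjugate the triple by these groups. We will arrange that each $X_a$ is \emph{monomial}, that is, a sum of root vectors with pairwise disjoint supports.

Choose distinct real numbers $c_j$ for $j\in I_1$, and conjugate by $K_1$ so that $B(X_1,\sum c_jF_j)$ is maximal. Let $Y\in\fh^{\ep_j-\ep_k}$ with $j\neq k$ in $I_1$. From $[Y+\theta Y,Z]=0$ we get $[Y,F_j]+[\theta Y,F_k]=0$. Differentiating in the direction $Y+\theta Y$ then gives
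$$(c_j-c_k)\,B(X_1,[Y,F_j])=0.$$
As $\ad F_j$ maps $\fh^{\ep_j-\ep_k}$ onto $\fh^{-\ep_j-\ep_k}$, the component of $X_1$ in $\fh^{\ep_j+\ep_k}$ vanishes. Hence $X_1=\sum_{j\in I_1}x_jE_j$, and $t(E)=\sum x_j$ by Lemma \ref{lem:t}.

Assume that $X_1,\dots,X_a$ are monomial. Write $X_{a+1}=\sum X_{jk}$ with $X_{jk}\in\fh^{\ep_j-\ep_k}$, and regard it as a matrix with rows $j\in I_{a+1}$ and columns $k\in I_a$. We have $[X_a,\theta X_a]\in\fa$. So, for $k\neq l$ in $I_a$, the component of the equation $[E,\theta E]=-H$ in $\fh^{\ep_l-\ep_k}$ reads
\begin{equation}\label{eq:columns}
\sum_{j\in I_{a+1}}[X_{jk},\theta X_{jl}]=0.
\end{equation}
If some entry $X_{jk}$ is nonzero, conjugate by $K_{a+1}$ so that $-B(X_{jk},\theta X_{jk})$ is maximal. Let $i\neq j$ be another row. Differentiating gives $B([Y,X_{ik}],\theta X_{jk})=0$ for all $Y\in\fh^{\ep_j-\ep_i}$. Thus $[X_{ik},\theta X_{jk}]=0$, and $X_{ik}=0$ by (R2). Now \eqref{eq:columns} and (R2) give $X_{jl}=0$ for $l\neq k$. So $X_{jk}$ is the only nonzero entry in its row and in its column. We repeat the argument on the remaining rows and columns, using the subgroup attached to $I_{a+1}\setminus\{j\}$, which does not change row $j$ or column $k$. In the end $X_{a+1}$ is monomial.

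We have now $E=\sum_{\gamma\in\Pi}X_\gamma$ with nonzero root vectors $X_\gamma$. Each index occurs in $\Pi$ at most once with positive coefficient and at most once with negative coefficient. No difference of two elements of $\Pi$ is a root, so (R1) gives
$$H=-\sum_{\gamma\in\Pi}[X_\gamma,\theta X_\gamma]=\sum_{\gamma\in\Pi}b_\gamma H_\gamma,\qquad b_\gamma>0.$$
Since $\mu_j>0$, each $j\in I$ does occur with positive coefficient. Therefore $I$ is partitioned into chains $j_1,\dots,j_m$ with $j_a\in I_a$, and $\Pi$ is the union of the sets
$$\{2\ep_{j_1},\ \ep_{j_2}-\ep_{j_1},\ \dots,\ \ep_{j_m}-\ep_{j_{m-1}}\}.$$
Adding up the coordinates of $H$ along a chain gives
$$x_{j_1}^2=b_{2\ep_{j_1}}=1+3+\dots+(2m-1)=m^2.$$
This proves (1).

Each of the sets above is a simple system of type $C_m$. After rescaling, its vectors $X_\gamma$ and $-\theta X_\gamma$ satisfy the Chevalley--Serre relations, so they generate a $\theta$-stable copy of $\fsp(2m,\R)$. Different chains give commuting copies. Long roots have multiplicity one, so each copy contains $\fs_{j_1},\dots,\fs_{j_m}$ and is therefore holomorphic. The component of $H$ in it has eigenvalues $\pm1,\pm3,\dots,\pm(2m-1)$ on $\R^{2m}$, so the component of the triple is irreducible.

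Assume that $t(E)=|I|$. Then $x_{j_1}=m$ for every chain, and the components are the $\rho_m$. The numbers $b_\gamma$ depend only on $m$ and on the position of $\gamma$ in its chain. So the algebras of two chains of equal length are related by an isomorphism matching the $X_\gamma$ and the $\theta X_\gamma$. This isomorphism commutes with $\theta$ and matches the vectors $E_{j_1}$, so it is holomorphic. Taking diagonals, we find that the triple lies in a holomorphic subalgebra $\bigoplus_{m\in M}\fsp(2m,\R)$.

It remains to see that this is the hull. Its summands are simple and pairwise nonisomorphic, so a subalgebra that projects onto each of them is the whole sum. We may thus assume that there is a single chain. The hull contains $H$ and $JH=-\sum\mu_j(E_j+F_j)$. The vectors $E_j,F_j$ have pairwise distinct eigenvalues under $\ad H$, so they all lie in the hull. The hull then contains all the $H_j$, and hence all the $X_\gamma$ and $\theta X_\gamma$.
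\end{proof}

Let now $\fg$ be a geodesic subalgebra, with the notation of Section \ref{sec:geod}. Choose a maximal abelian subspace $\fb=\fz\oplus\bigoplus\fb_s$ of $\fq$, with $\fb_s\subset\fg_s$, and choose $\fa\supset\fb$. Let $W$ be the Weyl group of $(\fg,\fb)$. If $\fg_s$ is Hermitian, we denote its long roots by $\pm2e_{s,1},\dots,\pm2e_{s,n_s}$. We extend them by zero to $\fb$, and we drop the index $s$ when the factor is fixed.

\begin{defn}
Put $\lambda_j=\ep_j|_\fb$. The \emph{weights} of $\fg$ in $\fh$ are the $2r$ linear forms $\pm\lambda_1,\dots,\pm\lambda_r$, counted with multiplicity. A weight is \emph{odd} if it is an odd integer multiple of some $e_{s,i}$.
\end{defn}

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item The weights span $\fb^*$, and $W$ permutes them, preserving multiplicities.
\item Let $\alpha$ be a root of $(\fg,\fb)$ and let $\mu$ be a weight with $\mu(H_\alpha)\neq0$. Then at least one of $\alpha+\mu$ and $\alpha-\mu$ is a weight or zero.
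\end{enumerate}
\end{lem}
\begin{proof}
(1) The weights span because the $\ep_j$ do. An element of $W$ is induced by some $k\in K$ normalizing $\fb$. Both $\fa$ and $k\fa$ are maximal abelian in the centralizer of $\fb$ in $\fp$, so they are conjugate under the centralizer of $\fb$ in $K$. We may thus assume that $k\fa=\fa$, and then $k$ permutes the $\pm\ep_j$.

(2) Let $\mu=\pm\lambda_j$ and $0\neq X\in\fg^\alpha$. The vector $X$ is a sum of root vectors of $\fh$ whose roots restrict to $\alpha$. If none of these roots had $j$ in its support, then $X$ and $\theta X$ would commute with $\fs_j$ by (R3). So would $H_\alpha$, by (R1), which contradicts $\lambda_j(H_\alpha)\neq0$. Hence $\alpha$ is of the form $\pm\lambda_j$, $\pm2\lambda_j$ or $\pm\lambda_j\pm\lambda_k$.
\end{proof}

For a Hermitian factor $\fg_s$, let $N_s$ be the number of indices $j$ such that $\lambda_j$ is an odd multiple of $e_{s,i}$. By Lemma \ref{lem:weights} it does not depend on $i$. Let $N_0$ be the number of indices $j$ such that $\lambda_j$ is not odd. The next lemma shows that only the odd weights contribute to $t_s$.

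\begin{lem}\label{lem:split}
Let $\fg_s$ be Hermitian, and let $(H,E,F)$ be the triple attached to its root $2e_1$ by Proposition \ref{prop:roots}. Let $I$ be the set of those $j$ for which $\lambda_j$ is an odd multiple of $e_1$. Then $(H,E,F)$ is the sum of two commuting triples $(H',E',F')$ and $(H'',E'',F'')$ such that:
\begin{enumerate}
\item the first lies in $\ft_I$, and $H'=\sum_{j\in I}\lambda_j(H)H_j$;
\item $E''$ is a sum of root vectors whose roots restrict to $2e_1$ and have support disjoint from $I$;
\item $t_s=t(E')$.
\end{enumerate}
\end{lem}
\begin{proof}
The vector $E$ is a sum of root vectors whose roots restrict to $2e_1$. Suppose that such a root has an index $j\in I$ in its support. Then it is not $\pm\ep_j$, and if it is $\pm\ep_j\pm\ep_k$, then $\lambda_k$ is also an odd multiple of $e_1$. Hence $E=E'+E''$, with $E'\in\ft_I$ and $E''$ as in (2).

Put $F'=-\theta E'$ and $H'=[E',F']$, and define $F''$ and $H''$ likewise. By (R3), the elements $E''$, $F''$ and $H''$ commute with $\ft_I$. It follows that $H=H'+H''$ and that we have two commuting triples. The elements $H'$ and $\sum_{j\in I}\lambda_j(H)H_j$ of $\ft_I$ both act on $\ft_I$ as $H$ does. They are equal because $\ft_I$ is semisimple.

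Finally, a long root $\pm2\ep_j$ restricts to $2e_1$ only if $j\in I$. By Lemma \ref{lem:t} we get $t(E'')=0$ and $t_s=t(E)=t(E')$.
\end{proof}

\begin{cor}\label{cor:formula}
Each $N_s-t_s$ is a nonnegative even integer, and
$$\delta=N_0+\sum_sn_s(N_s-t_s).$$
\end{cor}
\begin{proof}
Choose the signs of the $\ep_j$ so that $\lambda_j(H)\geq0$, and apply Proposition \ref{prop:normal} to $(H',E',F')$. This gives the first claim. The second follows from \eqref{eq:defect} and $r=N_0+\sum n_sN_s$.
\end{proof}

\begin{defn}
A simple factor $\fg_s$ is \emph{standard} if it is Hermitian, $t_s=N_s$, and every weight that does not vanish on $\fb_s$ is odd.
\end{defn}

\begin{prop}\label{prop:standard}
Let $\fg_s$ be a standard factor.
\begin{enumerate}
\item If $\fg_s\cong\fsu(1,1)$, then $\Hh(\fg_s)=\bigoplus_{m\in M}\fsp(2m,\R)$ for a finite set $M$, and $\fg_s$ is embedded by $\bigoplus_{m\in M}\rho_m$.
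\item Otherwise $\fg_s$ is holomorphic.
\end{enumerate}
In both cases $\Hh(\fg_s)$ commutes with the ideal of $\fg$ complementary to $\fg_s$.
\end{prop}
\begin{proof}
We use the notation of Lemma \ref{lem:split}. As $\fg_s$ is standard, $\lambda_j(H)=0$ for $j\notin I$. Hence $H''=0$, and so $E''=0$. Moreover $t(E)=|I|$, so Proposition \ref{prop:normal}(2) applies to $(H,E,F)$ itself.

(1) This gives the description of $\Hh(\fg_s)$, and shows that it lies in $\ft_I$. Let $\fb'$ be the sum of $\fz$ and of the spaces $\fb_{s'}$ with $s'\neq s$. The complementary ideal is generated by $\fb'$ and by the root spaces $\fg^\alpha$ with $\alpha\neq0$ and $\alpha|_{\fb_s}=0$. The $\lambda_j$ with $j\in I$ vanish on $\fb'$, so $\fb'$ commutes with $\ft_I$. Let $\gamma$ be a root of $\fh$ that restricts to such an $\alpha$. If its support met $I$, then $\gamma(H)=0$ would force the support to consist of two elements of $I$. Then $\gamma$ would vanish on $\fb'$ too, which is absurd. By (R3), $\fg^\alpha$ commutes with $\ft_I$.

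(2) Let $\alpha=e_1+e_2$ if $n_s\geq2$, and $\alpha=e_1$ if $n_s=1$. This is a root of $\fg_s$, because $\fg_s\not\cong\fsu(1,1)$. If $m\geq3$ is odd, the forms $\alpha\pm me_1$ are nonzero on $\fb_s$ and are not odd multiples of any $e_i$, so they are not weights. By Lemma \ref{lem:weights}(2), $me_1$ is not a weight. Hence $M=\{1\}$ in Proposition \ref{prop:normal}, and the span of $(H,E,F)$ is holomorphic.

We conclude by irreducibility, as in \cite[Lemma 5.4]{Ham2}. Let $\fq_s=\fg_s\cap\fp$. The subspace $\fq_s\cap J\fq_s$ is nonzero and invariant under $\fg_s\cap\fk$, so it equals $\fq_s$. Thus $\Hh(\fg_s)=\fg_s$, which commutes with the complementary ideal.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
In this section $\fg_0$ is the sum of $\fz$ and of the simple factors that are not standard. The statements about sharpness are proved in Section \ref{sec:blocks}.

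\begin{proof}[Proof of Theorem \ref{thm:main}]
The defect is an integer by Corollary \ref{cor:formula}. Assertions (2) and (3) follow from Proposition \ref{prop:standard}, by splitting off the standard factors one at a time with Lemma \ref{lem:hull}.

To prove (1), let $\fc\subset\fb$ be the common kernel of the weights that are not odd. It has codimension at most $N_0$, and it is $W$-invariant by Lemma \ref{lem:weights}. The group $W$ acts trivially on $\fz$, and the $\fb_s$ are nontrivial, irreducible, pairwise nonisomorphic $W$-modules. Hence
$$\fc=(\fc\cap\fz)\oplus\bigoplus_{s\in S}\fb_s$$
for some set $S$ of simple factors. Odd weights vanish on $\fz$ and on the non-Hermitian factors, and the weights span $\fb^*$. So $\fc\cap\fz=0$, and all factors in $S$ are Hermitian. A factor in $S$ is then standard unless $N_s>t_s$. Therefore
$$\rk\fg_0=\operatorname{codim}\fc+\sum_{s\in S,\ N_s>t_s}n_s\ \leq\ N_0+\sum_sn_s(N_s-t_s)=\delta.\qedhere$$
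\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
Apply Theorem \ref{thm:main} to the image of $\rho$. Since $\delta=0$, all factors are standard, and so $t_s=N_s>0$. As $\rho$ is positive, the given complex structures are those chosen in Section \ref{sec:geod}. In particular $\rho$ is holomorphic, and not antiholomorphic, on each $\fg_i$. The hull is tight because it contains a tight subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\fg_s$ be a Hermitian factor of rank $n$ that is not standard. If $N_s>t_s$, then $\delta\geq2n$ by Corollary \ref{cor:formula}. Otherwise some weight $\mu$ is not odd and does not vanish on $\fb_s$, and it suffices to show that $N_0\geq c(n)$. We use the coordinates $e_1,\dots,e_n$ for linear forms on $\fb_s$.

Suppose first that the restriction of some weight to $\fb_s$ has exactly $k\geq2$ nonzero coordinates. The $W$-orbit of this weight has at least $2^k\binom nk$ elements, and none is odd. So $N_0\geq2^{k-1}\binom nk$. This number equals $2^{n-1}$ if $k=n$, and is at least $2n$ if $k<n$.

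Suppose now that all these restrictions have at most one nonzero coordinate. We may write $\mu=ae_1+\nu$, where $a\neq0$ and $\nu$ vanishes on $\fb_s$. The orbit of $\mu$ gives $N_0\geq n$, which is enough for $n\leq2$. Let $n\geq3$. By Lemma \ref{lem:weights}(2), one of the forms $(1\pm a)e_1+e_2\pm\nu$ is a weight, and this forces $a=\pm1$. As $\mu$ is not odd, $\nu\neq0$. The $4n$ forms $\pm e_i\pm\nu$ are then distinct weights, and none is odd. Hence $N_0\geq2n$.

Finally, a nonconstant map $f$ as in the statement is an embedding, and its image has defect less than $c(n)$. The image is therefore standard, and it is a complex submanifold by Proposition \ref{prop:standard}. The invariant complex structure of $\Xx$ is unique up to sign, so $f$ is holomorphic or antiholomorphic.
\end{proof}

\section{Lists}\label{sec:lists}
\subsection{Some building blocks}\label{sec:blocks}
Write $\C^{p,q}=P\oplus N$, an orthogonal sum with $P$ positive and $N$ negative definite. A symmetric or exterior power $V$ of $\C^{p,q}$ inherits a Hermitian form, for which $V^+$ and $V^-$ are the parts of even and odd degree in $N$. For the triple of a long root of $\fg=\fsu(p,q)$, the element $E-F$ acts on $P\oplus N$ as $\pm i\diag(1,0,\dots,0;-1,0,\dots,0)$. Lemma \ref{lem:t}(3) and \eqref{eq:defect} then give Table \ref{tab:blocks}.

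\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
$\fg$&$V$&$\fh=\fsu(V)$&$t_s$&$\delta$\\\hline\hline
$\fsu(1,q)$, $q\geq2$&$S^2\C^{1,q}$&$\fsu\big(q,1+\frac{q(q+1)}2\big)$&$q-1$&$1$\\\hline
$\fsu(1,2)$&$S^3\C^{1,2}$&$\fsu(4,6)$&$3$&$1$\\\hline
$\fsu(2,2)$&$\Lambda^2\C^{2,2}$&$\fsu(2,4)$&$0$&$2$\\\hline
$\fsu(3,3)$&$\Lambda^3\C^{3,3}$&$\fsu(10,10)$&$2$&$4$\\\hline
\end{tabular}\\[5pt]
\caption{Embeddings of small defect.}\label{tab:blocks}
\end{table}

The symmetric square of $\fsu(1,2)$ was studied in connection with Toledo invariants by Kim and Zhang \cite{KZ}.

None of these subalgebras is holomorphic. Indeed, let $Z_\fg$ define the complex structure of $\fg$. If $\fg$ were holomorphic, one of $Z\pm Z_\fg$ would commute with $\fg$, and so would be a scalar on the irreducible module $V$. Then $Z_\fg$ would have only two eigenvalues on $V$. But it has one for each degree in $N$, hence at least three.

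The table shows that Theorem \ref{thm:gap} is sharp for $n\leq3$. For $n\geq4$, let $\overline\Xx$ be $\Xx$ with the opposite complex structure. The diagonal of $\Xx\times\overline\Xx$ is totally real, so its defect is $2n=c(n)$.

The sum of $\delta$ symmetric squares gives $\fg=\fsu(1,2)^\delta\subset\fsu(2\delta,4\delta)$, which has rank $\delta$ and defect $\delta$. No factor is holomorphic or isomorphic to $\fsu(1,1)$, so necessarily $\fg_0=\fg$. Hence Theorem \ref{thm:main}(1) is sharp.

\subsection{Tight subalgebras of $\fe_{7(-25)}$}
We use the following classical description of $\fh=\fe_{7(-25)}$ \cite{Satake,FK}. Let $(H,E,F)=\sum_{j=1}^3(H_j,E_j,F_j)$ be the triple of a diagonal disc, so that $Z=\frac12(E-F)$. The eigenvalues of $\ad H$ are $0$ and $\pm2$. The $2$-eigenspace $A$, with the product $x\circ y=\frac12[[x,F],y]$, is the Euclidean Jordan algebra $\Herm_3(\Oc)$ with unit $E$. Its automorphism group, the compact connected group $F_4$, is the connected centralizer of the triple. For a Jordan subalgebra $U\subset A$ containing $E$, the space
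$$\fg_U=U\oplus[U,\theta U]\oplus\theta U$$
is a subalgebra, isomorphic to the Lie algebra of the tube domain of $U$.

We also use standard facts on $F_4$ \cite{Harvey}. It is transitive on ordered Jordan frames, and the stabilizer of a primitive idempotent is ${\rm Spin}(9)$. The stabilizer of the diagonal frame is ${\rm Spin}(8)$. This group acts as ${\rm SO}(8)$ on each off-diagonal entry, and it is transitive on pairs of unit vectors taken from two given entries, with stabilizer $G_2={\rm Aut}(\Oc)$. Every unital subalgebra of $\Oc$ is $G_2$-conjugate to $\R$, $\C$, $\mathbb H$ or $\Oc$. The pointwise stabilizers of these are $G_2$, ${\rm SU}(3)$, ${\rm SU}(2)$ and the trivial group.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}\hline
$\fg$&$\Hh(\fg)$&centralizer\\\hline\hline
$\fsu(1,1)$&$\fg$&$\mathfrak f_4$\\\hline
$\fsu(1,1)^2$&$\fg$&$\fso(9)$\\\hline
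$\fsu(1,1)\oplus\fso(2,p)$, $2\leq p\leq10$&$\fg$&$\fso(10-p)$\\\hline
$\fsp(6,\R)$&$\fg$&$\fg_2$\\\hline
$\fsu(3,3)$&$\fg$&$\fsu(3)$\\\hline
$\fso^*(12)$&$\fg$&$\fsu(2)$\\\hline
$\fe_{7(-25)}$&$\fg$&$0$\\\hline\hline
$\fsu(1,1)$, by $X\mapsto\rho_3X$&$\fsp(6,\R)$&$\fg_2$\\\hline
$\fsu(1,1)$, by $X\mapsto(X,\rho_2X)$&$\fsu(1,1)\oplus\fsp(4,\R)$&$\fso(7)$\\\hline
$\fsu(1,1)^2$, by $(X,Y)\mapsto(X,\rho_2Y)$&$\fsu(1,1)\oplus\fsp(4,\R)$&$\fso(7)$\\\hline
\end{tabular}\\[5pt]
\caption{The tight subalgebras of $\fe_{7(-25)}$. Here $\mathfrak f_4$ and $\fg_2$ are the compact exceptional algebras.}\label{tab:e7}
\end{table}

The holomorphic subalgebras of $\fh$ were described by root systems in \cite{Ihara,Ham1}, and the two nonholomorphic discs are known from \cite{tight}. We derive the holomorphic part again in order to obtain the conjugacy classes. The conjugacy of Jordan subalgebras of $A$ used for this is classical, compare \cite{AJ}.

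\begin{proof}[Proof of Theorem \ref{thm:e7}]
Each $\fg_U$ contains $Z$ and a diagonal disc, so it is holomorphic and tight. Conversely, let $\fg$ be holomorphic and tight. By \eqref{eq:defect}, a diagonal disc of $\fg$ is a tight holomorphic disc of $\fh$. It is therefore a diagonal disc of $\fh$, by \cite{tight} or by the normal form in Proposition \ref{prop:normal}. After conjugation we may assume that its triple is $(H,E,F)$. Then $U=\fg\cap A$ is a unital Jordan subalgebra, and $\fg_U$ is an ideal of $\fg$ containing $H$. Since $H$ has a nonzero component in each simple factor, $\fg=\fg_U$.

Choose a Jordan frame of $U$. The ranks in $A$ of its elements add up to $3$. If the frame has one element, then $U=\R$ and $\fg=\fsu(1,1)$.

If it has two elements, their ranks are $1$ and $2$. If $U$ were simple, they would be exchanged by the quadratic representation of some $u\in U$ with $u^2=E$ \cite[Chapter IV]{FK}. This is impossible, because that map is an automorphism of $A$. Hence $U=\R^2$, which is unique up to $F_4$, and $\fg=\fsu(1,1)^2$.

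If it has three elements, we may take it to be the diagonal frame. The Peirce decomposition is then $U=\R^3\oplus U_{12}\oplus U_{13}\oplus U_{23}$, with $U_{ij}\subset\Oc$. Suppose that at most one $U_{ij}$ is nonzero. Its dimension $d\in\{0,\dots,8\}$ determines $U$ up to $F_4$, and $\fg=\fsu(1,1)\oplus\fso(2,d+2)$. Suppose instead that two of them are nonzero. Using ${\rm Spin}(8)$ we may assume that both contain $1$, so that $U\supset\Herm_3(\R)$. Multiplication by real matrices shows that the three $U_{ij}$ are the same subspace $\mathbb K$ of $\Oc$, and $U_{12}\circ U_{23}\subset U_{13}$ shows that $\mathbb K$ is a subalgebra. So $U$ is conjugate to $\Herm_3(\mathbb K)$ with $\mathbb K=\R,\C,\mathbb H$ or $\Oc$. Accordingly $\fg$ is $\fsp(6,\R)$, $\fsu(3,3)$, $\fso^*(12)$ or $\fe_{7(-25)}$. This gives $1+1+9+4=15$ classes, which are pairwise nonisomorphic.

Let now $\fg$ be tight and not holomorphic. Its hull is one of these fifteen algebras. By Theorem \ref{thm:main} the hull has a factor $\fsp(2m,\R)$ with $m\geq2$, into which a factor $\fsu(1,1)$ of $\fg$ is mapped by $\rho_m$. So the hull is $\fsp(6,\R)$ or $\fsu(1,1)\oplus\fso(2,3)\cong\fsu(1,1)\oplus\fsp(4,\R)$, and Theorem \ref{thm:main} leaves only the last three rows of Table \ref{tab:e7}. These subalgebras are tight, because $\rho_m$ multiplies the K\"ahler form by $m$.

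Each of the three rows is a single conjugacy class, because $\rho_m$ is unique up to conjugation in ${\rm Sp}(2m,\R)$: the invariant symplectic form is unique up to a real scalar, whose sign is fixed by positivity. Isomorphic algebras in the table are distinguished by the largest eigenvalue on $\fh$ of their coroots. It is $2$, $10$ and $6$ for the three copies of $\fsu(1,1)$, and $2$ and $6$ for the two copies of $\fsu(1,1)^2$.

Finally, the centralizer of a tight subalgebra $\fg$ is $\theta$-stable. It contains no nonzero $X\in\fp$, since $\fg\oplus\R X$ would be tight with nonzero center, contrary to Theorem \ref{thm:main}. So it lies in $\fk$, commutes with $Z$, and equals the centralizer of the hull $\fg_U$. The latter is the algebra of derivations of $A$ that vanish on $U$. The stabilizers recalled above now give the last column.
\end{proof}

\subsection{Subalgebras of defect one}
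For a module over $\fsl(q+1,\C)$, let $d_k$ be the multiplicity of the eigenvalue $k$ of $H=\diag(1,0,\dots,0,-1)$. On the irreducible module whose highest weight has Dynkin labels $(a_1,\dots,a_q)$, the largest eigenvalue is $\sum a_i$. If this eigenvalue is simple, then $a_i=0$ for $1<i<q$. Otherwise, subtracting the $i$-th simple root from the highest weight would give a second eigenvector.

Table \ref{tab:sl3} lists, for $q=2$ and up to duality, all irreducible modules with largest eigenvalue at most $3$, and one more that we will need. Its entries follow from the symmetric powers $S^a=S^a\C^3$ and from the decomposition
$$S^a\otimes(S^b)^*=(a,b)\oplus\big(S^{a-1}\otimes(S^{b-1})^*\big).$$

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c||c|}\hline
&$(0,0)$&$(1,0)$&$(2,0)$&$(1,1)$&$(3,0)$&$(2,1)$&$(2,2)$\\\hline\hline
$d_0$&1&1&2&2&2&3&5\\
$d_1$&0&1&1&2&2&3&4\\
$d_2$&0&0&1&1&1&2&4\\
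$d_3$&0&0&0&0&1&1&2\\
$d_4$&0&0&0&0&0&0&1\\\hline
\end{tabular}\\[5pt]
\caption{Small modules over $\fsl(3,\C)$.}\label{tab:sl3}
\end{table}

By restriction to $\fsl(3,\C)$, any nonzero module with $q\geq2$ and largest eigenvalue at most $3$ satisfies
\begin{equation}\label{eq:mult}
d_0>d_2\geq d_3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The hull of $\fg_\fl$ is $\fl$. Let $\delta_\fl$ be the defect of $\fg_\fl$ in $\fl$. On the symmetric space of $\Hh(\fg)$ we have $\omega=\sum t_\fl\omega_\fl$. By Corollary \ref{cor:formula} and \eqref{eq:defect}, the $t_\fl$ are positive integers with $\sum t_\fl\rk\fl\leq r$. Hence
$$r-\delta\leq\sum_\fl t_\fl(\rk\fl-\delta_\fl)\leq r-\sum_\fl\delta_\fl,$$
and so $\sum\delta_\fl\leq1$. The inclusions (c), (d) and (e) have defect one, so at most one of them can appear. To establish the list we may now assume that $\fh=\Hh(\fg)$ is simple.

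In the decomposition of $\Hh(\fg)$ given by Theorem \ref{thm:main} there is then only one summand. If $\fg_0=0$, we are in case (a) or (b). Otherwise $\fg=\fg_0$ has rank one and is not standard, and $\delta=1$. If $r=1$, then $\Xx$ is a totally real subspace of a complex hyperbolic space, and it lies in no proper complex subspace. This is case (c).

Let $r\geq2$. Then $\omega|_\Xx\neq0$, so $\fg\cong\fsu(1,q)$, with long roots $\pm2e$. Corollary \ref{cor:formula} gives $N_0=1$. We may assume that $\lambda_1,\dots,\lambda_{r-1}$ are positive odd multiples of $e$, and that $\lambda_r=ae$ is not odd, with $a\geq0$. In fact $a>0$, because $\fg$ is not standard. In Lemma \ref{lem:split} we have $H''=aH_r\neq0$, so some root with support $\{r\}$ restricts to $2e$. As $a\neq1$, this root is $\ep_r$. Thus $a=2$, and $\fh$ is not of tube type.

If $q=1$, then $\fg$ lies in the sum of $\ft_I$ and its centralizer. This is a proper $\ad Z$-stable subalgebra, which is impossible. So $q\geq2$, and $e$ is a root of $\fg$. By Lemma \ref{lem:weights}(2), if $me$ is a weight with $m\geq3$ odd, then one of $(m\pm1)e$ is a weight, and so $m=3$. Hence
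$$\ep_j(H)\in\{1,3\}\quad\text{for }j<r,\qquad\ep_r(H)=2.$$
We go through the simple algebras that are not of tube type.

\smallskip
\emph{The case $\fh=\fso^*(4r+2)$.} On $\C^{4r+2}$ the $\fa$-weights are the $\pm\ep_j$ and $0$, each with multiplicity two. So $d_0=d_2=2$, which contradicts \eqref{eq:mult}.

\smallskip
\emph{The case $\fh=\fe_{6(-14)}$.} Here $r=2$, and $\ep_1(H)=1$ by Proposition \ref{prop:normal}(1). The roots $2\ep_j$, $\ep_2\pm\ep_1$ and $\ep_j$ have multiplicities $1$, $6$ and $8$ \cite{Helgason}. So the module $\fh_\C$ has
$$(d_0,\dots,d_4)=(18,14,9,6,1).$$
The eigenvalue $4$ occurs in exactly one irreducible summand, which must be self-dual. Its highest weight is therefore $(2,0,\dots,0,2)$. For $q\geq3$ this module has dimension at least $84>78$, so $q=2$. Removing it and $\fg_\C$ leaves the multiplicities $(11,8,4,4,0)$. By Table \ref{tab:sl3}, what remains consists of four modules of type $(3,0)$ or $(0,3)$ and three trivial ones. So the centralizer of $\fg$ has dimension $3$.

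We finish with an argument from \cite{HO}. The centralizer is $\theta$-stable. It cannot lie in $\fp$, since it would then be abelian of dimension greater than $r$. So a nonzero element of $\fk$ commutes with $\fg$. The centralizer of that element is a proper $\ad Z$-stable subalgebra containing $\fg$, a contradiction.

\smallskip
\emph{The case $\fh=\fsu(V)$.} Let $\sigma$ be $\pm1$ on $V^\pm$. Both $\sigma$ and $\exp(\pi Z_\fg)$ induce $\theta$ on $\fg$, so the diagonalizable operator $\sigma\exp(-\pi Z_\fg)$ commutes with $\fg$. An irreducible submodule of one of its eigenspaces is stable under $\sigma$, hence under $Z$, hence under $\Hh(\fg)=\fh$. So $V$ is an irreducible $\fg$-module. Its invariant Hermitian form is then unique up to a scalar, and the module determines the inclusion.

The nonzero $\fa$-weights of $V$ are the $\pm\ep_j$, with multiplicity one. So $d_2=1$, and $d_3\leq1$ by \eqref{eq:mult}. The highest weight is therefore $(a_1,0,\dots,0,a_q)$, with $a_1+a_q\in\{2,3\}$. Replacing $V$ by its dual amounts to applying an automorphism of $\fg$, so we may assume that $a_1\geq a_q$.

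Let $a_1+a_q=2$. Then $V$ is the symmetric square, which is case (d), or the adjoint module. For the latter, $V^+$ and $V^-$ are the complexifications of $\fg\cap\fk$ and $\fq$, in some order. Lemma \ref{lem:t}(3) then gives $t(E)=0$ and $\delta=r\geq2$, which is excluded.

Let $a_1+a_q=3$. If $a_1>0$, subtracting the roots $x_1-x_i$ with $2\leq i\leq q$ from the highest weight gives $q-1$ weights on which $H$ equals $2$. If $a_q>0$, the roots $x_i-x_{q+1}$ give $q-1$ more. Since $d_2=1$, we get $q=2$ and $a_q=0$. This is case (e).

\smallskip
It remains to check that, in each of the five cases, the hull of the smaller algebra is the larger one. This is clear for (a) and (c), and it follows from Proposition \ref{prop:normal} for (b). Let $\fg\subset\fh=\fsu(V)$ be as in (d) or (e). By Section \ref{sec:blocks} it has defect one and is not holomorphic, so the list applies to the factors of its hull. Suppose that all of them are of type (a). Then $\fg$ maps holomorphically to some and antiholomorphically to others. This gives $r-\delta\leq\sum t_\fl-2\leq r-2$, which is false.

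So some factor $\fl$ is of type (d) or (e), with the same $q$. If $V$ is a symmetric square, then $\dim\fl\geq\dim\fh$, and so $\fl=\fh$. If $V=S^3\C^{1,2}$, then $V$ is irreducible under the hull, hence isotypic under $\fl$. But $\fsu(2,4)$ has no nontrivial irreducible module whose dimension divides $10$. So again $\fl=\fh$.
\end{proof}

\end{document}
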